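# A short proof that derivations of a resolvent control deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manetti and Meazzini proved that the deformations of a diagram of commutative dg algebras over a dg Artin base are controlled by the derivations of a cofibrant replacement. They deduced the same statement for separated schemes. We give a short proof, valid for any small index category. It rests on two elementary facts. In non-positive degrees, cofibrancy does not depend on the differential. And a deformation can be made strict by one fibre product and one quotient at each infinitesimal order.

## 1. Statement and background

### Setting

Let $K$ be a field of characteristic $0$, and write $\otimes=\otimes_K$. Algebras are unital, graded commutative and concentrated in degrees $\le 0$. Differentials have degree $+1$.

Fix a small category $\mathcal C$. A *diagram* is a functor on $\mathcal C$. Maps of diagrams are natural, and ideals, tensor products, surjectivity and acyclicity are understood objectwise. A *graded morphism* is a morphism of the underlying diagrams of graded algebras; it need not commute with differentials.

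For a dg $K$-algebra $A$, let $\mathcal M_A$ be the category of diagrams of dg $A$-algebras, with the projective model structure ([LM, §4], [Hir, 7.6.5 and 11.6.1]). Weak equivalences are the objectwise quasi-isomorphisms, and fibrations are the maps that are surjective in negative degrees. Thus every object is fibrant, and the trivial fibrations are the surjections with acyclic kernel. If $\mathcal C$ is a direct Reedy category, this is the Reedy model structure, since the weak equivalences and fibrations agree.

From now on $A$ is a *dg Artin algebra*: $A=K\oplus\mathfrak m$, where $\mathfrak m$ is a finite-dimensional nilpotent dg ideal. A bar denotes reduction modulo $\mathfrak m$. Objects of $\mathcal M_K$ are regarded as objects of $\mathcal M_A$ through $A\to K$.

Call $X\in\mathcal M_A$ *flat* if each $X_c$, $c\in\mathcal C$, is free as a graded $A$-module. Manetti and Meazzini phrase flatness in model-categorical terms. The appendix checks that the two definitions agree.

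A *deformation* of $S\in\mathcal M_K$ over $A$ is a pair $(X,f)$, where $X\in\mathcal M_A$ is flat and $f\colon X\to S$ is a morphism such that $\bar f\colon\bar X\to S$ is a weak equivalence [MM2, Definitions 2.3 and 3.4]. Let $\operatorname{Def}_S(A)$ be the set of deformations modulo the equivalence relation generated by weak equivalences over $S$. A deformation is *strict* if $\bar f$ is an isomorphism. Let $\operatorname D_S(A)$ be the set of strict deformations up to isomorphism over $S$.

For $R\in\mathcal M_K$, let $L=\operatorname{Der}^*_K(R,R)$ be the dg Lie algebra of natural derivations of $R$. Since $\dim\mathfrak m<\infty$, we may identify $\mathfrak m\otimes L$ with the natural $A$-linear derivations of $A\otimes R$ with values in $\mathfrak m\otimes R$. Its differential is $[d,-]$, where $d$ is the differential of $A\otimes R$.

As usual, $\operatorname{Def}_L(A)$ is the set of *Maurer–Cartan elements*
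$$\xi\in(\mathfrak m\otimes L)^1,\qquad [d,\xi]+\tfrac12[\xi,\xi]=0,$$
modulo the *gauge action*, which is given by
$$d+e^a*\xi=e^a(d+\xi)e^{-a},\qquad a\in(\mathfrak m\otimes L)^0 .$$
For a Maurer–Cartan element $\xi$, put $R_\xi=(A\otimes R,\ d+\xi)$, and let $\pi_\xi\colon R_\xi\to R$ be the reduction map.

### The results

**Theorem A.** *Let $p\colon R\to S$ be a weak equivalence in $\mathcal M_K$ with $R$ cofibrant, and let $L=\operatorname{Der}^*_K(R,R)$. For every dg Artin algebra $A$, the assignments $\xi\mapsto(R_\xi,\pi_\xi)$ and $(X,f)\mapsto(X,pf)$ give bijections*
$$\operatorname{Def}_L(A)\xrightarrow{\ \sim\ }\operatorname D_R(A)\xrightarrow{\ \sim\ }\operatorname{Def}_S(A),$$
*natural in $A$.*

Now let $Z$ be a separated $K$-scheme with an affine open cover $\{U_i\}$. Let $\mathcal C$ be the nerve of the cover, that is, the poset of finite nonempty sets $\alpha$ of indices with $U_\alpha=\bigcap_{i\in\alpha}U_i\ne\emptyset$. Put $S_\alpha=\Gamma(U_\alpha,\mathcal O_Z)$. A cofibrant replacement $R\to S$ is called a *Reedy–Palamodov resolvent* of $Z$.

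Deformations of $Z$ over a dg base are by definition those of $S$, so Theorem A describes them. Over an ordinary base they are the classical ones.

**Theorem B.** *Let $R$ be a Reedy–Palamodov resolvent of $Z$, and let $L=\operatorname{Der}^*_K(R,R)$. For $A$ concentrated in degree $0$, the set $\operatorname{Def}_L(A)$ is naturally in bijection with the set of isomorphism classes of flat deformations of $Z$ over $\operatorname{Spec}A$.*

No finiteness assumption is made on $\mathcal C$, $S$ or $Z$, and $R$ need not be semifree.

### Previous proofs

For direct Reedy categories these are the main results of Manetti and Meazzini [MM2, Lemma 5.3, Theorem 5.5, Corollary 5.6, Theorem 6.2]. The main difficulty in their proof is that a cofibrant object is only a retract of a semifree one, and a perturbed differential need not respect the retraction. They therefore lift idempotent weak equivalences along surjections of Artin algebras, and then lift both model-categorical factorisations. These lifting results occupy the fifteen pages of [MM1, §6], and are extended to diagrams by induction over latching objects in [MM2, §4]. Their proof also uses a separate homotopy invariance theorem [MM1, §5].

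Lepri and Manetti [LM] treat all small categories, but only for $S$ and $A$ concentrated in degree $0$.

For a single algebra over an operad, the result goes back to Hinich [Hi1], who also treated sheaves of algebras [Hi2]. He uses a model structure on simplicial categories, quasi-isomorphisms between derivation Lie algebras, and the invariance of Maurer–Cartan spaces under quasi-isomorphism. Pridham [P, Theorem 2.11] gives a concise and more general version. His proof uses obstruction theories for morphisms and for objects, cosimplicial frames, and Dwyer–Kan localisation. Hinich and Pridham determine the whole homotopy type of the space of deformations. Like [MM2], we consider only the set of equivalence classes.

### What is new

The contribution is the proof, which has two steps.

1. A diagram is cofibrant if and only if its underlying graded diagram is projective (Proposition 3). Hence every $R_\xi$ is cofibrant, and the problem with retracts does not arise.
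2. A fibre product and a quotient produce the Maurer–Cartan element directly (Proposition 5). No equation has to be solved.

The proof uses no lifting of idempotents or factorisations, no latching objects, no simplicial methods and no obstruction classes. The cohomology of a complex of derivations never appears. Homotopy invariance is not an input. Apart from the model structure needed to state the theorem, the only homotopy theory used is (H1) and (H2) below. As a by-product, one argument covers the settings of both [MM2] and [LM].

Several ingredients are old. The functor $G$ in §3 is the standard device of adjoining an element with differential $1$, used for graded lifting in [MM2, Lemma 5.4]. Proposition 3 extends the familiar facts that bounded above complexes of projectives and non-positively graded semifree algebras are cofibrant. The construction in §4 is the classical pull-back and push-out of a square-zero extension [I, Chapter III]. The injectivity argument in §5 is a variant of the one in [MM2, Lemma 5.3]. Sections 2 and 6 are standard and are included for completeness.

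## 2. Standard preliminaries

Let $P\in\mathcal M_A$ be cofibrant. A *cylinder* on $P$ is a factorisation $P\amalg P\to W\to P$ of the fold map into a cofibration and a weak equivalence. Two maps $P\to Y$ are *homotopic*, written $\simeq$, if they are the restrictions of a map $W\to Y$ to the two ends of a cylinder. We use two textbook facts [Ho, §1.2, especially Proposition 1.2.5]. Recall that all our objects are fibrant.

**(H1)** Homotopy is an equivalence relation, compatible with postcomposition. Every weak equivalence $Y\to Y'$ induces a bijection $[P,Y]\to[P,Y']$ on homotopy classes.

**(H2)** The two ends $P\to W$ of a cylinder are trivial cofibrations. Hence, if $q$ is a fibration and $qh\simeq f$, then $qh'=f$ for some $h'$: lift the homotopy starting from $h$, and take its other end.

If a dg $A$-module $M$ is free as a graded module, multiplication gives isomorphisms of complexes
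$$(\mathfrak m^k/\mathfrak m^{k+1})\otimes\bar M\ \cong\ \mathfrak m^kM/\mathfrak m^{k+1}M. \tag{1}$$

**Lemma 1 (Nakayama).** *Let $X,Y\in\mathcal M_A$ be flat.*

*(a) A graded morphism $h\colon X\to Y$ of $A$-algebras is bijective if $\bar h$ is.*

*(b) A morphism $h\colon X\to Y$ in $\mathcal M_A$ is a weak equivalence if and only if $\bar h$ is.*

*Proof.* The $\mathfrak m$-adic filtration is finite, so (1) gives (a) and the "if" part of (b).

Conversely, let $h$ be a weak equivalence, and let $M$ be its cone at an object of $\mathcal C$. Then $M$ is acyclic, bounded above and graded free. If $\bar M$ is not acyclic, take the largest $n$ with $H^n(\bar M)\ne0$. Since $\mathfrak m$ lies in degrees $\le0$, formula (1) and the Künneth formula give $H^{n+1}(\mathfrak mM)=0$. But $H^{n+1}(\mathfrak mM)\cong H^n(\bar M)$, a contradiction. ∎

Consequently, if two flat diagrams over $S$ are joined by a weak equivalence over $S$ and one is a deformation, then so is the other. Also, base change along a morphism of dg Artin algebras preserves flatness and does not change reductions, so $\operatorname{Def}_S$ is a functor.

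**Lemma 2.** *Let $R\in\mathcal M_K$.*

*(a) The differentials that make the graded diagram $A\otimes R$ an object of $\mathcal M_A$, with $A\otimes R\to R$ a chain map, are exactly the $d+\xi$ with $\xi$ Maurer–Cartan.*

*(b) The morphisms $h\colon R_\xi\to R_\eta$ with $\pi_\eta h=\pi_\xi$ are exactly the $e^a$ with $a\in(\mathfrak m\otimes L)^0$ and $e^a*\xi=\eta$. In particular they are isomorphisms.*

*Proof.* (a) Such a differential differs from $d$ by an $A$-linear derivation $\xi$ with values in $\mathfrak m\otimes R$, and $(d+\xi)^2=[d,\xi]+\frac12[\xi,\xi]$.

(b) The map $h-1$ is $A$-linear with values in $\mathfrak m\otimes R$, hence nilpotent. Put $a=\log h$. The identity $e^{ta}(xy)=e^{ta}(x)e^{ta}(y)$ is polynomial in $t$ and holds for $t\in\mathbb N$, so it holds identically. Its linear term says that $a$ is a derivation. Conversely, $e^a$ is a graded automorphism over $R$ for every $a\in(\mathfrak m\otimes L)^0$. It is a chain map $R_\xi\to R_\eta$ exactly when $e^a*\xi=\eta$. ∎

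## 3. Cofibrancy does not depend on the differential

Call $P\in\mathcal M_A$ *graded projective* if, for every surjection $U\to V$ of diagrams of graded $A$-algebras, every graded morphism $P\to V$ of $A$-algebras lifts to $U$.

**Proposition 3.** *A diagram $P\in\mathcal M_A$ is cofibrant if and only if it is graded projective.*

*Proof.* For a diagram $U$ of graded algebras, define a diagram of dg algebras by
$$GU=U[\epsilon]=U\oplus\epsilon U,\qquad \deg\epsilon=-1,\qquad d(u+\epsilon v)=v .$$
It is acyclic. If $Y$ is a diagram of dg algebras, the dg morphisms $Y\to GU$ are exactly the maps
$$\hat f(y)=f(y)+\epsilon f(dy),$$
where $f\colon Y\to U$ is a graded morphism. Indeed, commuting with $d$ forces this form, and the Leibniz rule makes $\hat f$ multiplicative.

If $U$ is a diagram of graded $A$-algebras with structure map $\iota$, give $GU$ the structure map $\hat\iota$. Then $G$ is right adjoint to the functor on $\mathcal M_A$ that forgets differentials. So $P$ is graded projective if and only if it has the lifting property against all the maps
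$$GU\to GV\qquad\text{with }U\to V\text{ surjective}. \tag{2}$$
These maps are trivial fibrations. Hence cofibrant implies graded projective.

For the converse, we write every trivial fibration as the limit of a tower of pull-backs of maps (2). Let $Y\to Y/N$ be a trivial fibration, so that $N$ is an acyclic dg ideal. For $n\ge0$ put
$$N_n=N^{<-n}\oplus d(N^{-n-1}),\qquad Y_n=Y/N_n .$$
Each $N_n$ is a dg ideal, because $Y$ lies in degrees $\le0$ and $d(Y^0)=0$. Acyclicity gives $N_0=N$. In each degree $N_n$ is eventually zero, so $Y=\varprojlim Y_n$.

The kernel of $Y_{n+1}\to Y_n$ is the two-term complex
$$N^{-n-1}/d(N^{-n-2})\ \xrightarrow{\ d\ }\ M:=d(N^{-n-1}). \tag{3}$$
Its differential is bijective, since $N$ is acyclic.

Let $U$ and $V$ be the graded quotients of $Y_{n+1}$ and $Y_n$ by all elements of degree $<-n$. Then $U\to V$ is surjective with kernel $M$. By adjunction, the quotient maps give a commutative square in $\mathcal M_A$:
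$$\begin{array}{ccc}Y_{n+1}&\longrightarrow&GU\\ \downarrow&&\downarrow\\ Y_n&\longrightarrow&GV.\end{array}$$
The vertical maps are surjective, with kernels (3) and $M\oplus\epsilon M$. The induced map between these kernels is the identity in degree $-n$, and is $x\mapsto\epsilon\,dx$ in degree $-n-1$. It is bijective, so the square is cartesian.

If $P$ is graded projective, a morphism $P\to Y/N=Y_0$ therefore lifts successively to $Y_1,Y_2,\dots$, and hence to $Y$. So $P$ is cofibrant. ∎

**Corollary 4.** *(a) Every cofibrant $P\in\mathcal M_A$ is flat.*

*(b) If $R$ is cofibrant in $\mathcal M_K$, then every $R_\xi$ is cofibrant in $\mathcal M_A$.*

*Proof.* (a) The multiplication $A\otimes P\to P$ has a section as a graded morphism of $A$-algebras. So each $P_c$ is a projective graded $A$-module. Such a module is free, since $\mathfrak m$ is nilpotent and $A/\mathfrak m=K$.

(b) The diagram $R$ is graded projective over $K$. By extension of scalars, $A\otimes R$ is graded projective over $A$. ∎

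## 4. Making a deformation strict

**Proposition 5.** *Let $R\in\mathcal M_K$ be cofibrant and $X\in\mathcal M_A$ flat. Let $g\colon X\to R$ be a morphism such that $\bar g\colon\bar X\to R$ is a trivial fibration. Then there are a Maurer–Cartan element $\xi$ and a weak equivalence $s\colon R_\xi\to X$ with $gs=\pi_\xi$.*

*Proof.* We use induction on $\dim A$. If $A=K$, take a section of the trivial fibration $g$.

Otherwise let $I$ be the last nonzero power of $\mathfrak m$, and put $B=A/I$. The diagram $X/IX$ is flat over $B$ and has reduction $\bar X$. By induction there are a Maurer–Cartan element $\eta$ over $B$ and a weak equivalence $s'\colon R_\eta\to X/IX$ over $R$.

*The fibre product.* In $\mathcal M_A$, form
$$Q=X\times_{X/IX}R_\eta ,$$
with projections $q_1$ and $q_2$. Then $gq_1=\pi_\eta q_2$, and $q_2$ is surjective with kernel $IX$. The map $q_1$ is the identity on $IX$ and induces $s'$ on the quotients. So $q_1$ is a weak equivalence.

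*The quotient.* By (1) we have $IX=I\otimes\bar X$, and $Q$ acts on this ideal through $Q\to X\to\bar X$. The kernel $J$ of $\bar g$ is an acyclic dg ideal of $\bar X$, so $I\otimes J$ is an acyclic dg ideal of $Q$. Put
$$T=Q/(I\otimes J).$$
Then $Q\to T$ is a trivial fibration. Identifying $\bar X/J$ with $R$ by $\bar g$, we get an exact sequence
$$0\to I\otimes R\to T\to R_\eta\to0. \tag{4}$$

*Identifying $T$.* By Proposition 3 over $K$, the graded morphism $R\to R_\eta$, $r\mapsto1\otimes r$, lifts along $q_2$. Write the lift as $r\mapsto(x_r,1\otimes r)$. Since $gq_1=\pi_\eta q_2$, we have $g(x_r)=r$. Extend the lift $A$-linearly and project to $T$, obtaining a graded morphism $\phi\colon A\otimes R\to T$.

For $i\in I$, the element $\phi(i\otimes r)$ is the class of $i\otimes\bar x_r$, which is the element $i\otimes r$ of the left term of (4). Thus $\phi$ maps the exact sequence
$$0\to I\otimes R\to A\otimes R\to B\otimes R\to0$$
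to (4), by the identity at both ends. Hence $\phi$ is bijective.

By Lemma 2(a), $\phi$ identifies $T$ with some $R_\xi$, and the composite $T\to R_\eta\to R$ with $\pi_\xi$.

*Conclusion.* By Corollary 4(b), the trivial fibration $Q\to T=R_\xi$ has a section $\sigma$. Then $s=q_1\sigma$ is a weak equivalence, and $gs=\pi_\eta q_2\sigma=\pi_\xi$. ∎

## 5. Proof of Theorem A

The first map is well defined by Lemma 2(b), and the second is clearly well defined. Both commute with base change in $A$. We show that the first map and the composite are bijective.

**The first map is bijective.** It is injective by Lemma 2(b). Let $(X,f)$ be a strict deformation of $R$. By Proposition 3 over $K$, the surjection $f$ has a graded $K$-algebra section. Its $A$-linear extension $A\otimes R\to X$ lies over $R$ and is bijective by Lemma 1(a). By Lemma 2(a), $(X,f)$ is isomorphic to some $(R_\xi,\pi_\xi)$.

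**The composite is surjective.** Let $(X,f)$ be a deformation of $S$. By Corollary 4(a) and Lemma 1(b), we may replace $X$ by any cofibrant diagram joined to it by a weak equivalence over $S$. In particular we may assume that $X$ is cofibrant.

By (H1), $f\simeq pg$ for some $g\colon X\to R$. Let $F\colon W\to S$ be a homotopy. By (H2), $W$ is cofibrant, and its two ends are weak equivalences over $S$:
$$(X,f)\longrightarrow(W,F)\longleftarrow(X,pg).$$
So we may assume $f=pg$. Factoring $g$ as a trivial cofibration followed by a fibration, we may also assume that $g$ is a fibration.

Now $\bar g$ is a fibration. It is a weak equivalence because $p$ and $p\bar g=\bar f$ are. Proposition 5 gives a weak equivalence $(R_\xi,p\pi_\xi)\to(X,f)$ over $S$.

**The composite is injective.** Suppose that $(R_\xi,p\pi_\xi)$ and $(R_\eta,p\pi_\eta)$ are equivalent. By Corollary 4(b), $R_\xi$ is cofibrant. So by (H1), the image of
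$$f_*\colon[R_\xi,X]\to[R_\xi,S]$$
depends only on the equivalence class of a deformation $(X,f)$. For $(R_\xi,p\pi_\xi)$, this image contains the class of $p\pi_\xi$. Hence there is $h\colon R_\xi\to R_\eta$ with $p\pi_\eta h\simeq p\pi_\xi$.

Applying (H1) to $p$ gives $\pi_\eta h\simeq\pi_\xi$. Since $\pi_\eta$ is a fibration, (H2) gives $h'\colon R_\xi\to R_\eta$ with $\pi_\eta h'=\pi_\xi$. By Lemma 2(b), $\xi$ and $\eta$ are gauge equivalent. ∎

## 6. Proof of Theorem B

Here $A$ and $S$ lie in degree $0$. We use the standard fact that, for any module $M$ over the Artin local ring $A$, the conditions "flat", "free" and "$\operatorname{Tor}_1^A(K,M)=0$" are equivalent. A strict deformation of $S$ lies in degree $0$ by (1), so it is a diagram of ordinary flat $A$-algebras lifting $S$.

By Theorem A, it suffices to identify $\operatorname D_S(A)$ both with $\operatorname{Def}_S(A)$ and with the set of isomorphism classes of deformations of $Z$.

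**The map $\operatorname D_S(A)\to\operatorname{Def}_S(A)$ is bijective.** Let $(X,f)$ be a deformation of $S$. By (1), $X$ has cohomology only in degree $0$. So $X\to H^0X$ is a weak equivalence over $S$, and each $X_c$ is a free resolution of the $A$-module $H^0X_c$. Therefore
$$K\otimes_AH^0X=H^0\bar X\cong S,\qquad \operatorname{Tor}_1^A(K,H^0X_c)=H^{-1}\bar X_c=0 .$$
Thus $H^0X$ is a strict deformation equivalent to $X$. The functor $H^0$ turns weak equivalences into isomorphisms and fixes strict deformations, so it induces the inverse map.

**Strict deformations of $S$ are deformations of $Z$.** A flat deformation $\mathcal Z$ of $Z$ has the same underlying space as $Z$. Each $U_\alpha$ is affine in $Z$ by separatedness. It is then affine in $\mathcal Z$, because a nilpotent thickening of an affine scheme is affine [St, Tag 06AD]. So $\alpha\mapsto\Gamma(U_\alpha,\mathcal O_{\mathcal Z})$ is a strict deformation of $S$.

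Conversely, let $T$ be a strict deformation of $S$. For $\alpha\subset\beta$, the map $\operatorname{Spec}T_\beta\to\operatorname{Spec}T_\alpha$ factors through the open subscheme with underlying space $U_\beta$. That subscheme is flat over $A$, and it is affine for the reason just given. The map to it is an isomorphism modulo $\mathfrak m$, hence an isomorphism by Lemma 1(a).

The schemes $\operatorname{Spec}T_{\{i\}}$ therefore glue along the open subschemes $\operatorname{Spec}T_{\{i,j\}}$ to a flat deformation of $Z$. The cocycle condition follows from the functoriality of $T$ on the subsets of $\{i,j,k\}$. The two constructions are mutually inverse up to canonical isomorphism, and they commute with base change in $A$. ∎

## Appendix. The two definitions of flatness agree

In [MM1] and [MM2], a dg $A$-algebra $X$ is called flat if the functor $-\otimes_AX$ on dg $A$-algebras preserves trivial fibrations and their pull-back squares. For a deformation of a diagram this is required objectwise [MM2, Definition 3.4]. The next lemma shows that our $\operatorname{Def}_S$ and $\operatorname D_S$ are exactly theirs. The use of square-zero extensions in its proof follows [MM1, Theorem 3.2].

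**Lemma 6.** *A dg algebra $X$ over a dg Artin algebra $A$ has this property if and only if it is free as a graded $A$-module.*

*Proof.* Suppose $X=A\otimes V$ as a graded module. Then $-\otimes_AX$ is exact, so it preserves surjections and fibre products. For degree reasons, $d(V^{-n})\subset A\otimes V^{>-n}$. Hence the $A\otimes V^{\ge-n}$, $n\ge0$, form an exhaustive filtration of $X$ by dg submodules. This filtration splits as graded modules, and its successive quotients are direct sums of shifts of $A$. So $N\otimes_AX$ is acyclic whenever the dg $A$-module $N$ is, and trivial fibrations are preserved.

Conversely, suppose $X$ has the property. Let $I\subset A$ be a dg ideal, and let $E$ be the acyclic complex $K\xrightarrow{1}K$ in degrees $-1$ and $0$. The map of trivial square-zero extensions
$$A\oplus(E\otimes A)\longrightarrow A\oplus(E\otimes A/I)$$
is a trivial fibration. Its pull-back along the inclusion of $A$ is $A\oplus(E\otimes I)$. This square remains cartesian after applying $-\otimes_AX$, so $I\otimes_AX\to IX$ is bijective.

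Taking $I=\mathfrak m^k$ and using right exactness of the tensor product, we see that (1) holds for $M=X$. Choose a graded $K$-linear section of $X\to\bar X$. Its $A$-linear extension $A\otimes\bar X\to X$ is bijective on each quotient of the $\mathfrak m$-adic filtration, and hence is bijective. ∎
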